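\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Le}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathbf M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
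\DeclareMathOperator{\Div}{div}

\begin{document}
\title[$\Gamma$-convergence of interacting phase fields]{$\Gamma$-convergence of interacting phase fields\\ for two-phase membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sharp interface limit of a model of Lledos, Marziani and Olbermann, in which one phase field describes a membrane and a second one describes two phases on it. In every dimension we prove compactness under an energy bound alone, and full $\Gamma$-convergence of the area and line tension energies. The limit phases are two integral currents whose sum is the membrane. For the two-phase Willmore energy in $\R^3$ we prove compactness and a lower bound at all energy levels, and full $\Gamma$-convergence below the Li--Yau threshold. Without an energy restriction, the expected functional is the $\Gamma$-limit at all embedded membranes if and only if the ratio of the two bending rigidities is at most $4$.
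\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a double-well potential vanishing at $\pm1$. By the theorem of Modica and Mortola \cite{MM,Mod}, the energies
\[
M_\e(u)=\int_{\R^n}e_\e(u)\dd x,\qquad e_\e(u)=\frac\e2|\nabla u|^2+\frac{W(u)}\e,
\]
$\Gamma$-converge to $\sigma\Per(E)$, where $u=2\chi_E-1$ and $\sigma=\int_{-1}^1\sqrt{2W}$. In models of biomembranes such as that of J\"ulicher and Lipowsky \cite{JL}, the surface $\partial E$ is itself divided into two phases. Each phase has its own bending rigidity, and the curve between them carries a line tension. Energies of this kind are studied in \cite{CMV,Helm} under rotational symmetry, and in \cite{BLS}, where each phase is an oriented varifold.

Olbermann and R\"oger \cite{OR} described the two phases by a phase field on a varying surface, using the $BV$ functions over currents of \cite{ADS}. Lledos, Marziani and Olbermann \cite{LMO} made the membrane diffuse as well. Their line tension and, for $n=3$, their bending energy are
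\[
I_\e(u,v)=\int_{\R^n}e_\e(u)\,e_\e(v)\dd x,\qquad
J_\e(u,v)=\int_{\R^3}\frac{a(v)}\e\Big(\frac{W'(u)}\e-\e\Delta u\Big)^2\dd x .
\]
They proved compactness and a lower bound for $I_\e$, assuming that $u_\e$ converges strictly in $BV$. They obtained the same for $I_\e+J_\e$ under a smallness condition of Li--Yau type. Their recovery sequences require the membrane and the phase boundary to be smooth, and they left the general upper bound open.

Our first result, Theorem \ref{thm1}, removes the assumption of strict convergence and supplies the upper bound for every limit. A sequence with $M_\e+I_\e$ bounded has as its limit two \emph{integral} $(n-1)$-currents $T^+,T^-$, one for each phase, with $T^++T^-=\partial\llbracket E\rrbracket$. The $\Gamma$-limit of $M_\e+I_\e$ is
\[
\sigma\big(\M(T^+)+\M(T^-)\big)+\sigma^2\,\M(\partial T^+),
\]
where $\M$ denotes mass. In the setting of \cite{LMO} this gives a recovery sequence for every set of finite perimeter and every $BV$ phase on its boundary. It also shows that the phase boundary has to be counted with multiplicity, so that the lower bound of \cite{LMO} is not always attained.

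Our second result, Theorem \ref{thm2}, concerns $J_\e$. With no smallness condition, the two phases converge to integral varifolds, and we obtain a lower bound involving a harmonic mean of the rigidities $a_1=a(1)$ and $a_2=a(-1)$. Below the Li--Yau threshold we prove full $\Gamma$-convergence. Above it, hidden layers of the soft phase can pull on the stiff phase and lower its bending energy. We show that this destroys the expected $\Gamma$-limit, already at a round sphere, exactly when one rigidity exceeds four times the other.

As in \cite{LMO}, compactness rests on slicing. We slice both phase fields, and compare the slices by one integration by parts. For the upper bound we encode both currents in a circle-valued map and select regular level sets. Maps with prescribed singularities come from \cite{ABO}; see also \cite{CL} for a construction by convolution. Smooth approximation in mass of a single integral cycle is the subject of \cite{ABCD}. Here we need to approximate two hypersurfaces and their common boundary at once, in such a way that they form an embedded boundary. The second result uses the work of R\"oger and Sch\"atzle \cite{RS}, Allard's strong constancy lemma \cite{All}, and the regularity theory of Bi and Zhou \cite{BZ1,BZ2} and of Rupp and Scharrer \cite{RuS}. The counterexample exploits the well-known attraction between neighbouring Allen--Cahn layers (see e.g.\ \cite{dPKW}).

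We do not identify the $\Gamma$-limit of $M_\e+I_\e+J_\e$ at membranes with self-contact or overlapping phases, nor its value at the embedded membranes where the expected formula fails.

Section \ref{sec2} fixes notation. Theorems \ref{thm1} and \ref{thm2} are stated and proved in Sections \ref{sec3} and \ref{sec4}. Appendix \ref{app} recalls the recovery sequence for smooth limits.

\section{Notation and preliminaries}\label{sec2}

\subsection{Notation}
Throughout, $n\ge2$, the parameter $\e$ runs through a sequence tending to $0$, and subsequences are not relabeled. The symbol $\wsto$ denotes convergence of Radon measures against functions in $C_c$. A set $E$ has finite perimeter if $\Per(E)=|D\chi_E|(\R^n)<\infty$. Then $E$ or its complement has finite volume. We write $\partial^*E$ for the reduced boundary, and $N$ for the fundamental solution of the Laplacian, $\Delta N=\delta_0$.

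\subsection{Currents}
We identify $(n-1)$-currents with $\R^n$-valued distributions in such a way that $\partial\llbracket E\rrbracket=D\chi_E$. Up to sign, $\partial T$ is then the curl $(\partial_iT_j-\partial_jT_i)_{i<j}$. We write $|T|$ for the total variation measure and $\M(T)=|T|(\R^n)$. We call $T$ \emph{integral} if it is integer rectifiable and $\M(T)+\M(\partial T)<\infty$; its support need not be compact. We use two classical results.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A distributional limit of integral currents $T_k$ with $\M(T_k)+\M(\partial T_k)$ bounded is integral \cite[Theorem 27.3]{Sim}.
\item\label{F2} Let $T$ be integral with compact support and let $\eta>0$. There are an integral polyhedral chain $P$ and a $C^1$ diffeomorphism $\Theta$ of $\R^n$, equal to the identity outside a compact set, such that $|\Theta(x)-x|\le\eta$, the maps $\Theta^{\pm1}$ are $(1+\eta)$-Lipschitz, and $\M(P-\Theta_\#T)+\M(\partial P-\partial\Theta_\#T)\le\eta$ \cite[4.2.20]{Fed}.
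\end{enumerate}

\subsection{Measure-function pairs}
Following \cite{Hut}, we say that $(\lambda_\e,v_\e)\to(\lambda,v)$ in $L^q$ if
\[
\int\varphi(x,v_\e)\dd\lambda_\e\to\int\varphi(x,v)\dd\lambda\qquad\text{for all }\varphi\in C_c(\R^n\times\R),
\]
and the integral of $|v_\e|^q$ with respect to $\lambda_\e$ over $\{|x|\ge j\}\cup\{|v_\e|\ge j\}$ tends to $0$ as $j\to\infty$, uniformly in $\e$.

\section{The setting and the first main result}\label{sec3}

As in \cite{LMO}, $W\colon\R\to[0,\infty)$ is continuous, vanishes exactly at $\pm1$, and satisfies $c|t|^p\le W(t)\le|t|^p/c$ for large $|t|$, with $c>0$ and $p>1$. A pair $(u_\e,v_\e)$ is \emph{admissible} if $u_\e\in W^{1,2}_\loc(\R^n)$, the measure $\mu_\e=e_\e(u_\e)\Le^n$ is finite, and $v_\e$ belongs to the completion of $C_c^\infty(\R^n)$ for the norm $\|v\|_{L^2(\mu_\e)}+\|\nabla v\|_{L^2(\mu_\e)}$. All pairs below are admissible.

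Set $\phi(t)=\int_{-1}^t\sqrt{2W}$, so that $\sigma=\phi(1)$. Let $\Phi\in C^1(\R)$ be the truncation of $\phi/\sigma$ to $[0,1]$. Fix a smooth nondecreasing $\Psi\colon[0,1]\to[0,1]$ which equals $0$ near $0$ and $1$ near $1$. We put
\[
\alpha_\e=\Phi(u_\e),\qquad \beta_\e=\Phi(v_\e),\qquad
\mu_\e^+=\beta_\e\mu_\e,\qquad\mu_\e^-=(1-\beta_\e)\mu_\e,
\]
and we represent the phase $\{v_\e\approx1\}$ by the diffuse current
\[
T_\e=\Psi(\beta_\e)\,\nabla\Psi(\alpha_\e)\,\Le^n .
\]

\begin{definition}
Let $\X$ be the set of pairs $(E,T)$, where $E$ has finite perimeter and $T$ is an integral $(n-1)$-current. We write $T^+=T$ and $T^-=D\chi_E-T$. We say that $(u_\e,v_\e)\to(E,T)$ if $u_\e\to2\chi_E-1$ in $L^1_\loc$ and $T_\e\to T$ as distributions. Likewise, $(E_k,T_k)\to(E,T)$ means that $\chi_{E_k}\to\chi_E$ in $L^1_\loc$ and $T_k\to T$ as distributions.
\end{definition}

Lemma \ref{lem:slices} will show that the limit of a sequence of bounded energy does not depend on $\Psi$.

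\begin{theorem}[$\Gamma$-convergence of $M_\e+I_\e$]\label{thm1}
The following hold.
\begin{enumerate}[label=$(\arabic*)$]
\item Compactness. If $\sup_\e(M_\e(u_\e)+I_\e(u_\e,v_\e))<\infty$, then a subsequence converges to some $(E,T)\in\X$.
\item Lower bound. If $(u_\e,v_\e)\to(E,T)\in\X$, then
\[
\liminf_{\e\to0}I_\e(u_\e,v_\e)\ge\sigma^2\M(\partial T).
\]
If $I_\e(u_\e,v_\e)$ is bounded, then also $\liminf_\e\mu_\e^\pm(U)\ge\sigma|T^\pm|(U)$ for all open $U$.
\item Upper bound. For every $(E,T)\in\X$ there are smooth $u_\e,v_\e$ with values in $[-1,1]$ such that $(u_\e,v_\e)\to(E,T)$ and
\begin{equation}\label{recovery}
\begin{gathered}
\mu_\e^\pm(\R^n)\to\sigma\M(T^\pm),\qquad I_\e(u_\e,v_\e)\to\sigma^2\M(\partial T),\\
\int|\nabla u_\e|\dd x\to2\big(\M(T^+)+\M(T^-)\big).
\end{gathered}
\end{equation}
\end{enumerate}
\end{theorem}

The currents $T^\pm$ may cancel in their sum. For example, $E=\emptyset$ with $T$ a disc describes a flattened vesicle whose two sides lie in different phases. The limits considered in \cite{LMO} are those without cancellation, $T=\chi_FD\chi_E$ with $F\subset\partial^*E$. For such $T$, the condition $\M(\partial T)<\infty$ says that $2\chi_F-1$ is a $BV$ function over $\partial\llbracket E\rrbracket$ in the sense of \cite{ADS}.

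\begin{corollary}\label{cor}
Let $\lambda_\e$ denote either $\mu_\e$ or $\sigma|\nabla\alpha_\e|\Le^n$.
\begin{enumerate}[label=$(\arabic*)$]
\item Suppose that $I_\e(u_\e,v_\e)$ is bounded, $u_\e\to2\chi_E-1$ in $L^1_\loc$, and $\lambda_\e(\R^n)\to\sigma\Per(E)<\infty$. For the second choice of $\lambda_\e$, the last condition follows from strict convergence of $u_\e$ in $BV$. Then a subsequence converges to a pair $(E,\chi_FD\chi_E)\in\X$, and
\begin{equation}\label{mfp}
(\lambda_\e,v_\e)\to(\sigma\Ha^{n-1}\res\partial^*E,\,2\chi_F-1)\quad\text{in }L^q,\qquad1\le q\le p.
\end{equation}
\item For every $(E,T)\in\X$ with $T=\chi_FD\chi_E$ there is a sequence such that $u_\e\to2\chi_E-1$ strictly in $BV$, \eqref{mfp} holds for both choices of $\lambda_\e$, and $I_\e(u_\e,v_\e)\to\sigma^2\M(\partial T)$.
\end{enumerate}
\end{corollary}

\begin{remark}
The second choice of $\lambda_\e$ is the measure used in \cite{LMO}, with $\phi$ truncated. Compactness for the first choice is the question raised in the remark following their first theorem. Their lower bound is $\sigma^2\Ha^{n-2}(J_v)$, where we read $J_v$ as the rectifiable set carrying $\partial T$. This can be smaller than $\sigma^2\M(\partial T)$. For $E=(0,1)^2\cup(-1,0)^2$ and $F=(-1,1)\times\{0\}$, the current $\partial T$ has multiplicity two at the origin, so that $\M(\partial T)=4$ while $\Ha^0(J_v)=3$.
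\end{remark}

\subsection{Proof of compactness and lower bound}
Define $\omega\in C([0,1])$ by $\omega(\Phi(t))=W(t)$ for $|t|\le1$. It vanishes exactly at $0$ and $1$. We have
\begin{equation}\label{trick}
\sigma|\nabla\alpha_\e|\le e_\e(u_\e),\qquad\omega(\alpha_\e)\le\e\,e_\e(u_\e),
\end{equation}
and the same inequalities hold for $\beta_\e$ and $v_\e$, with $\nabla\beta_\e=\Phi'(v_\e)\nabla v_\e$. Moreover, for every bounded continuous $g$ and every $\eta>0$ there is $C$ with
\begin{equation}\label{twovalues}
|g(t)-\Phi(t)g(1)-(1-\Phi(t))g(-1)|\le\eta+CW(t),
\quad\text{while}\quad\int W(v_\e)\dd\mu_\e\le\e I_\e .
\end{equation}

For a map $w=(\alpha,\beta)\colon\R^n\to[0,1]^2$ let $\mathsf T(w)=\Psi(\beta)\nabla\Psi(\alpha)$ and
\[
\mathsf A(w)=\int|\nabla\alpha|,\qquad\mathsf L(w)=\int|\nabla\alpha\wedge\nabla\beta|,\qquad
\mathsf D(w)=\int\big(\omega(\alpha)|\nabla\beta|+\omega(\beta)|\nabla\alpha|\big).
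\]
Suppose that $w$ is smooth. By Sard's theorem, for a.e.\ $(t,s)\in(0,1)^2$ the set $E^t=\{\alpha>t\}$ is smooth, and $T^{t,s}=\chi_{\{\beta>s\}}D\chi_{E^t}$ is a smooth hypersurface with boundary $w^{-1}(t,s)$. For open $U$ the coarea formula gives
\begin{equation}\label{coarea}
\begin{gathered}
\iint|T^{t,s}|(U)\dd t\dd s=\int_U\beta|\nabla\alpha|,\qquad
\iint\M(\partial T^{t,s})\dd t\dd s=\mathsf L(w),\\
\iint|D\chi_{E^t}-T^{t,s}|(U)\dd t\dd s=\int_U(1-\beta)|\nabla\alpha| .
\end{gathered}
\end{equation}
The next lemma is used for both the lower and the upper bound.

\begin{lemma}[Common limit of the slices]\label{lem:slices}
Let $w_k=(\alpha_k,\beta_k)\in C^\infty(\R^n;[0,1]^2)$. Suppose that $\alpha_k\to\chi_E$ in $L^1_\loc$, $\mathsf T(w_k)\to T$ as distributions, and $\mathsf D(w_k)\to0$. Then, along a subsequence, $(E_k^t,T_k^{t,s})\to(E,T)$ for a.e.\ $(t,s)\in(0,1)^2$.
\end{lemma}

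\begin{proof}
Clearly $\chi_{E^t_k}\to\chi_E$ in $L^1_\loc$ for $0<t<1$. The function $r\mapsto\chi_{\{r>t\}}-\Psi(r)$ vanishes near $0$ and $1$, so its modulus is at most $C_t\,\omega(r)$. Put $T_k^t=\Psi(\beta_k)D\chi_{E_k^t}$. For a test field $\varphi$,
\begin{align*}
|\langle T_k^t-\mathsf T(w_k),\varphi\rangle|
&=\Big|\int\big(\chi_{E_k^t}-\Psi(\alpha_k)\big)\Div\big(\Psi(\beta_k)\varphi\big)\Big|\\
&\le C_{t,\varphi}\Big(\int_{\supp\varphi}\omega(\alpha_k)+\mathsf D(w_k)\Big)\to0 .
\end{align*}
Next, $\M(T_k^{t,s}-T_k^t)\le C_s\,m_k(t)$, where $m_k(t)=\int\omega(\beta_k)\dd|D\chi_{E_k^t}|$. By the coarea formula $\int_0^1m_k\dd t\le\mathsf D(w_k)$. Hence $m_k\to0$ a.e.\ along a subsequence.
\end{proof}

\begin{proposition}\label{prop:lower}
Suppose that $I_\e(u_\e,v_\e)$ is bounded, $u_\e\to2\chi_E-1$ in $L^1_\loc$, and $T_\e\to T$ as distributions. Then $\liminf_\e I_\e(u_\e,v_\e)\ge\sigma^2\M(\partial T)$, and for open $U$
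\begin{equation}\label{lowerU}
\liminf_{\e\to0}\int_U\beta_\e|\nabla\alpha_\e|\ge|T^+|(U),\qquad
\liminf_{\e\to0}\int_U(1-\beta_\e)|\nabla\alpha_\e|\ge|T^-|(U).
\end{equation}
If $\int|\nabla\alpha_\e|$ is bounded, then $T$ is integral.
\end{proposition}

\begin{proof}
By \eqref{trick}, the map $w_\e=(\alpha_\e,\beta_\e)$ satisfies
\[
\sigma^2\mathsf L(w_\e)\le I_\e(u_\e,v_\e),\qquad\sigma\mathsf D(w_\e)\le2\e I_\e(u_\e,v_\e).
\]
We may assume that $w_\e$ is smooth, at the cost of errors at most $\e$ in $\mathsf L$, in $\mathsf D$, and in the $L^1$ norms of $\nabla\alpha$, $\beta\nabla\alpha$ and $\mathsf T(w)$. Indeed, first replace $v_\e$ by an approximating function in $C_c^\infty$. This changes $\beta_\e$ and $\nabla\beta_\e$ arbitrarily little in $L^1(\mu_\e)$, which suffices by \eqref{trick}. Now $\beta_\e$ is $C^1$ and constant outside a ball, and $\nabla\alpha_\e\in L^1$. It remains to mollify both components.

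Lemma \ref{lem:slices} therefore applies to every subsequence. The three inequalities follow from \eqref{coarea}, Fatou's lemma and the lower semicontinuity of mass. If $\mathsf A(w_\e)$ is bounded, Fatou's lemma also gives a pair $(t,s)$ with $T_\e^{t,s}\to T$ and $\liminf_\e(\M(T_\e^{t,s})+\M(\partial T_\e^{t,s}))<\infty$. Then $T$ is integral by \ref{F1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (1) and (2)]
If $M_\e(u_\e)$ is bounded, a subsequence of $u_\e$ converges in $L^1_\loc$ to some $2\chi_E-1$ with $\Per(E)<\infty$ \cite{Mod}. Since $|T_\e|\le C|\nabla\alpha_\e|\Le^n\le C\mu_\e$, a further subsequence of $T_\e$ converges. Both assertions now follow from Proposition \ref{prop:lower} and \eqref{trick}.
\end{proof}

\subsection{Proof of the upper bound}
A \emph{smooth pair} consists of an open set $E$ with compact smooth boundary and a relatively open set $F\subset\partial E$ with smooth relative boundary $\partial F$. We identify it with $(E,\chi_FD\chi_E)\in\X$.

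\begin{proposition}[Density of smooth pairs]\label{prop:density}
Every $(E,T)\in\X$ is the limit of smooth pairs $(E_k,F_k)$ such that
\begin{gather*}
\Ha^{n-1}(F_k)\to\M(T^+),\qquad\Ha^{n-1}(\partial E_k\setminus F_k)\to\M(T^-),\\
\Ha^{n-2}(\partial F_k)\to\M(\partial T).
\end{gather*}
\end{proposition}

\begin{proof}
Let $\G(E,T)=\M(T^+)+\M(T^-)+\M(\partial T)$. Each of the three terms is lower semicontinuous. So it suffices to find smooth pairs converging to $(E,T)$ along which $\limsup\G\le\G(E,T)$. Convergence is metrizable on sublevel sets of $\G$, and we use diagonal arguments freely.

\smallskip\noindent\textbf{Step 1: Reduction to a polyhedral current.}
Replacing $(E,T)$ by $(\R^n\setminus E,-T)$ if necessary, we assume $|E|<\infty$. The area of the slice of $E$ by $\partial B_R$ and the mass of the slice of $T$ by $\partial B_R$ are integrable in $R$. Hence $\G(E\cap B_R,T\res B_R)\to\G(E,T)$ along a sequence $R\to\infty$, and we may assume that $E$ and $\supp T$ are bounded. Take $P$ and $\Theta$ from \ref{F2}. Since $D\chi_{\Theta(E)}=\Theta_\#D\chi_E$,
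\[
\G(\Theta(E),P)\le(1+\eta)^{n-1}\G(E,T)+2\eta,
\]
and $(\Theta(E),P)\to(E,T)$ as $\eta\to0$. Thus we may assume that $E$ is bounded and that $T=P$ is polyhedral.

Write $\partial P=\sum_lm_l\llbracket K_l\rrbracket$, where the $m_l$ are positive integers and the $K_l$ are oriented $(n-2)$-simplices of a simplicial complex. Let $K$ be their union, $K'$ the union of their relative boundaries, and $d=\dist(\cdot,K)$. If $\partial P=0$, then $d\equiv\infty$ and Step 4 is void.

\smallskip\noindent\textbf{Step 2: A Helmholtz decomposition.}
Let $g_0=\sum_j\partial_jN*P_j$ and $X_0=P-Dg_0$. The components of $X_0$ are $\sum_j\partial_jN*(\partial_jP_i-\partial_iP_j)$. Therefore
\[
X_0(x)=\sum_lm_l\,\Omega_l\int_{K_l}\nabla N(x-y)\dd\Ha^{n-2}(y),
\]
where $\Omega_l$ is the projection onto the plane normal to $K_l$, followed by a rotation through a right angle. In particular $X_0$ is smooth off $K$ and $|X_0|\le C/d$, so $X_0\in L^1_\loc$.

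Let $(r,\vartheta)$ be suitably oriented polar coordinates around the affine hull of $K_l$. If $K_l$ is replaced by its affine hull, the $l$-th term becomes $\frac{m_l}{2\pi}\nabla\vartheta$, because $\int_{\R^{n-2}}(r^2+|y|^2)^{-n/2}\dd y=|\mathbb S^{n-1}|/(2\pi r^2)$.

Take $\zeta\in C_c^\infty$ equal to $1$ on a ball containing $\supp P$ in its interior. Set $g=\zeta g_0$ and $X=\zeta X_0-g_0\nabla\zeta$. Then $g\in BV$ and $X\in L^1$ have compact support, $X$ is smooth off $K$, $P=X+Dg$, and
\begin{equation}\label{Xest}
\begin{gathered}
|X|\le C(1+1/d),\\
X-\tfrac{m_l}{2\pi}\nabla\vartheta\ \text{ is bounded near each compact subset of }K_l\setminus K'.
\end{gathered}
\end{equation}
In a ball disjoint from $K$ we have $P=Dj$ for an integer-valued function $j$, and so $D(j-g)=X$ there. Hence $-g$, taken modulo $1$, agrees a.e.\ with a smooth map $\R^n\setminus K\to\R/\Z$ whose gradient is $X$.

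\smallskip\noindent\textbf{Step 3: A map into the boundary of the square.}
Let $h=g-\frac12\chi_E$ and
\[
Y=X+Dh=P-\tfrac12D\chi_E=\tfrac12(T^+-T^-).
\]
Let $h_k=h*\varrho_k$ be mollifications of $h$, and define $\tau_k=h_k-g$ modulo $1$. This map is smooth off $K$ and vanishes outside a fixed ball. It converges in measure to $\frac12\chi_E$ modulo $1$. Its gradient is $Y_k=X+\nabla h_k=(X-X*\varrho_k)+Y*\varrho_k$. Thus
\begin{equation}\label{Yk}
Y_k\wsto Y,\qquad\limsup_k\int|Y_k|\le\tfrac12\big(\M(T^+)+\M(T^-)\big).
\end{equation}

Fix $\eta\in(0,\frac14)$. Let $\gamma=(\gamma_1,\gamma_2)\colon\R/\Z\to\partial[0,1]^2$ take the values $(0,1)$, $(1,1)$, $(1,0)$, $(0,0)$ at $\eta$, $\frac12-\eta$, $\frac12+\eta$, $1-\eta$ respectively, and be affine in between. The map $\bar w_k=\gamma\circ\tau_k$ belongs to $W^{1,1}_\loc(\R^n)$, since $Y_k\in L^1$ and $\Ha^{n-1}(K)=0$. Its first component converges to $\chi_E$ in $L^1$, and
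\begin{equation}\label{wbar}
\mathsf D(\bar w_k)=0,\qquad\mathsf A(\bar w_k)\le\frac2{1-4\eta}\int|Y_k| .
\end{equation}
Moreover $\mathsf T(\bar w_k)=b(\tau_k)Y_k$, where $b=\Psi(\gamma_2)(\Psi\circ\gamma_1)'$ is supported in $(0,\frac12)$ and has integral $1$. Let $B$ be the periodic primitive of $b-1$ with $B(0)=0$. Then $B(\frac12)=\frac12$, and so
\begin{equation}\label{Tconv}
\mathsf T(\bar w_k)=Y_k+\nabla(B\circ\tau_k)\to Y+\tfrac12D\chi_E=P
\quad\text{as distributions.}
\end{equation}

\smallskip\noindent\textbf{Step 4: Filling in the singularity.}
Fix $k$. Let $o=(\frac12,\frac12)$, and for small $\delta>0$ set
\[
w_{k,\delta}=o+\rho\,(\bar w_k-o),\qquad\rho=\min\{d/\delta,1\}.
\]
By \eqref{Xest} this map is Lipschitz, with constant at most $C_k/\delta$. It equals $\bar w_k$ outside the tube $\{d<\delta\}$, whose volume is $O(\delta^2)$. Hence $w_{k,\delta}-\bar w_k\to0$ in $W^{1,1}$ as $\delta\to0$, and the quantities $\mathsf A,\mathsf D,\mathsf T$ converge. We claim that
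\begin{equation}\label{core}
\limsup_{\delta\to0}\mathsf L(w_{k,\delta})\le\M(\partial P).
\end{equation}
Since $|\det(\gamma-o,\gamma')|=\frac12|\gamma'|$, the integrand of $\mathsf L$ is $\frac12\rho\,|\gamma'(\tau_k)|\,|\nabla\rho\wedge Y_k|$. It vanishes outside the tube and is at most $C_k/\delta^2$ inside.

Fix $\kappa>0$. For $\delta<\kappa$, the part of the tube within distance $\kappa$ of $K'$ has volume at most $C\kappa\delta^2$, and so contributes at most $C_k\kappa$. For small $\delta$, the rest of the tube is covered by disjoint cylinders $\{r<\delta\}$ over compact subsets of the sets $K_l\setminus K'$, and $d=r$ in these cylinders. There \eqref{Xest} gives
\[
\partial_\vartheta\tau_k=\frac{m_l}{2\pi}+O(r)>0,\qquad
|\nabla\rho\wedge Y_k|\le\frac1\delta\Big(\frac{\partial_\vartheta\tau_k}r+O(1)\Big).
\]
On each circle, $\bar w_k$ thus runs $m_l$ times monotonically around the square, and $\int_0^{2\pi}|\gamma'(\tau_k)|\partial_\vartheta\tau_k\dd\vartheta=4m_l$. The integral over each cross-section is therefore at most
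\[
\int_0^\delta\frac r{2\delta}\,\frac{4m_l}{\delta r}\,r\dd r+O(\delta)=m_l+O(\delta).
\]
Letting $\delta\to0$ and then $\kappa\to0$ proves \eqref{core}.

\smallskip\noindent\textbf{Step 5: Choice of the levels.}
Choose $\delta=\delta_k$ small and mollify $w_{k,\delta_k}$ at a sufficiently small scale. The quantities $\mathsf A,\mathsf L,\mathsf D,\mathsf T$ pass to the limit under mollification, because $w_{k,\delta_k}$ is Lipschitz and constant outside a ball. By \eqref{Yk}--\eqref{core} we obtain smooth maps $w_k$ which satisfy the hypotheses of Lemma \ref{lem:slices} with limit $(E,P)$. Their first components have compact support, and by \eqref{coarea}
\[
\limsup_k\iint\G(E_k^t,T_k^{t,s})\dd t\dd s=\limsup_k\big(\mathsf A(w_k)+\mathsf L(w_k)\big)\le\frac{\G(E,P)}{1-4\eta}.
\]
By Lemma \ref{lem:slices} and Fatou's lemma there is $(t,s)$ such that the pairs $(E_k^t,T_k^{t,s})$ are smooth and, along a subsequence, converge to $(E,P)$ with $\limsup\G\le\G(E,P)/(1-4\eta)$. Finally let $\eta\to0$.
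\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (3)]
Combine Proposition \ref{prop:density} with Lemma \ref{lem:smooth} and take a diagonal sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Suppose first that $u_\e$ converges strictly in $BV$. Then $\int\Per(\{u_\e>t\})\dd t\to2\Per(E)$, while $\liminf_\e\Per(\{u_\e>t\})\ge\Per(E)$ for $|t|<1$. So these perimeters converge in $L^1(\R)$ to $\Per(E)\chi_{(-1,1)}$. The coarea formula gives $\int|\nabla\alpha_\e|\to\Per(E)$, as claimed.

For either choice of $\lambda_\e$, a subsequence of $T_\e$ converges, and its limit $T$ is integral by Proposition \ref{prop:lower}. By \eqref{lowerU}, $\M(T^+)+\M(T^-)\le\Per(E)$. Hence the inequality $|D\chi_E|\le|T^+|+|T^-|$ is an equality. As the multiplicities are integers, $T=\chi_FD\chi_E$ for some $F$. By \eqref{lowerU} and the convergence of the total masses, $\beta_\e\lambda_\e\wsto\sigma|T^+|$ and $(1-\beta_\e)\lambda_\e\wsto\sigma|T^-|$, and the measures $\lambda_\e$ are tight.

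Now \eqref{twovalues}, applied to $g=\varphi(x,\cdot)$ uniformly in $x$, gives the first condition in \eqref{mfp}. For large $j$, the integral in the second condition is at most $C\lambda_\e(\{|x|\ge j\})+C\e I_\e$. It also tends to $0$ as $j\to\infty$ for each fixed $\e$. This gives the required uniformity.

(2) Take the sequence from Theorem \ref{thm1} (3). It converges strictly in $BV$ by \eqref{recovery}, and part (1) applies to it with both choices of $\lambda_\e$.
\end{proof}

\section{The second main result}\label{sec4}

From now on $n=3$ and $W(t)=(1-t^2)^2$. Let $a_1,a_2>0$, and write $a_{\min}$ and $a_{\max}$ for their minimum and maximum. Let $a\colon\R\to[a_{\min},a_{\max}]$ be continuous with $a(1)=a_1$ and $a(-1)=a_2$. We set $J_\e=+\infty$ unless $u\in W^{2,2}_\loc$, and $\mathcal E_\e=M_\e+I_\e+J_\e$. The mean curvature $H$ is the trace of the second fundamental form, so $\int|H|^2=16\pi$ for a round sphere.

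\begin{definition}
A pair $(E,T)\in\X$ is \emph{regular} if $T=\chi_FD\chi_E$ for some $F\subset\partial^*E$, and the varifold $|D\chi_E|$ has generalized mean curvature $H_E\in L^2$ and density $1$ at every point of its support. For such a pair we put
\begin{gather*}
J(E,T)=\sigma a_1\int_F|H_E|^2\dd\Ha^2+\sigma a_2\int_{\partial^*E\setminus F}|H_E|^2\dd\Ha^2,\\
\mathcal E(E,T)=\sigma\Per(E)+\sigma^2\M(\partial T)+J(E,T).
\end{gather*}
\end{definition}

Smooth pairs are regular. In general, $F$ is only a set of finite perimeter in a $W^{2,2}$ surface.

\begin{theorem}[The limit of $M_\e+I_\e+J_\e$]\label{thm2}
The following hold.
\begin{enumerate}[label=$(\arabic*)$]
\item Compactness and lower bound. Let $\mathcal E_\e(u_\e,v_\e)$ be bounded. Along a subsequence, $(u_\e,v_\e)\to(E,T)\in\X$ and
\[
\mu_\e^\pm\wsto\sigma\theta_\pm\Ha^2\res\Sigma\ge\sigma|T^\pm| .
\]
Here $\Sigma$ is rectifiable and $\theta_\pm$ take values in the nonnegative integers. The sum $\theta=\theta_++\theta_-\ge1$ is odd a.e.\ on $\partial^*E$ and even a.e.\ on $\Sigma\setminus\partial^*E$. The varifold $\theta\Ha^2\res\Sigma$ has mean curvature $H\in L^2$, and along the subsequence
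\begin{equation}\label{harmonic}
\liminf_{\e\to0}J_\e(u_\e,v_\e)\ge\sigma\int_\Sigma\frac{\theta^2}{\theta_+/a_1+\theta_-/a_2}\,|H|^2\dd\Ha^2 .
\end{equation}
\item Below the Li--Yau threshold. If moreover $\limsup_\e J_\e(u_\e,v_\e)<32\pi\sigma a_{\min}$, then $(E,T)$ is regular, $\mu_\e^\pm\wsto\sigma|T^\pm|$, and $\liminf_\e\mathcal E_\e(u_\e,v_\e)\ge\mathcal E(E,T)$.
\item Upper bound. Every regular pair is the limit of a sequence satisfying \eqref{recovery} and $J_\e(u_\e,v_\e)\to J(E,T)$.
\item Without energy restriction. If $a_{\max}\le4a_{\min}$, then the $\Gamma$-limit of $\mathcal E_\e$ exists and equals $\mathcal E$ at every regular pair. If $a_{\max}>4a_{\min}$, this fails at every sufficiently small ball whose boundary lies entirely in the stiffer phase.
\end{enumerate}
\end{theorem}

\begin{remark}
The constant in the corresponding hypothesis of \cite{LMO} is $8\pi$. For the normalization of $H$ that $J_\e$ approximates, the Li--Yau threshold is $32\pi$, and it is optimal in (2). Indeed, two concentric spheres in the softer phase that merge as $\e\to0$ give $J_\e\to32\pi\sigma a_{\min}$, $T^\pm=0$ and $\theta=2$. Proposition \ref{prop:example} gives equality in \eqref{harmonic} with $\theta_+=1$ and $\theta_-=2$. So the weight in \eqref{harmonic} cannot be replaced by $a_1\theta_++a_2\theta_-$.
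\end{remark}

\subsection{Proof of compactness and lower bound}
We write $e_\e=e_\e(u_\e)$ and
\[
f_\e=\frac{W'(u_\e)}\e-\e\Delta u_\e,\quad
\xi_\e=\frac\e2|\nabla u_\e|^2-\frac{W(u_\e)}\e,\quad
\mathsf S_\e=e_\e\,\mathrm{Id}-\e\nabla u_\e\otimes\nabla u_\e .
\]
Then $\Div\mathsf S_\e=f_\e\nabla u_\e$. We use the following known results.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} Suppose that $M_\e(u_\e)+\e^{-1}\int f_\e^2$ is bounded. Along a subsequence, $\xi_\e\to0$ in $L^1_\loc$ and $\mu_\e\wsto\mu=\sigma\theta\Ha^2\res\Sigma$, where $\theta\Ha^2\res\Sigma$ is an integral varifold with mean curvature $H\in L^2$. The associated diffuse varifolds converge as well, so that $\mathsf S_\e\Le^3\wsto\Pi\mu$, where $\Pi$ is the projection onto the tangent plane of $\Sigma$ \cite[Theorems 4.1, 5.1, Proposition 4.9]{RS}.
\item\label{V2} An integral $2$-varifold of finite mass with $H\in L^2$ has density at most $\frac1{16\pi}\int|H|^2$ at every point \cite{LY}, \cite[Appendix A]{KS}. If it is induced by an integral current without boundary and has density less than $2$ everywhere, then it has density $1$ at every point of its support \cite[Section 3]{RuS}.
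\item\label{V3} The generalized mean curvatures of two integral varifolds agree a.e.\ on the intersection of their carrying sets \cite{Sch,Men}.
\item\label{V4} Let an integral $2$-varifold of finite mass have $H\in L^2$ and density $1$ at every point of its support. Then it is induced by a bi-Lipschitz conformal embedding $\iota\in W^{2,2}(\mathcal S;\R^3)$ of a closed smooth Riemannian surface $\mathcal S$ \cite{BZ1}, \cite[Section 3]{RuS}. Moreover, $\iota$ is the $W^{2,2}$ limit of smooth, uniformly bi-Lipschitz embeddings $\iota_k$ \cite[Theorem B.4]{BZ2}.
\end{enumerate}

Let $\mathcal E_\e(u_\e,v_\e)$ be bounded. By Theorem \ref{thm1} and \ref{V1}, a subsequence converges to some $(E,T)\in\X$, and $\mu_\e^\pm\wsto\sigma\theta_\pm\Ha^2\res\Sigma\ge\sigma|T^\pm|$, with real $\theta_\pm\ge0$ whose sum is $\theta$.

For critical points of $M_\e$, the parity of $\theta$ is due to Hutchinson and Tonegawa \cite{HT}. We need it under the hypothesis of \ref{V1}, together with integrality for each phase, and so we give a proof.

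\begin{proposition}\label{prop:parity}
Almost everywhere on $\Sigma$, the numbers $\theta_\pm$ are integers, and $\theta$ is odd exactly on $\partial^*E$.
\end{proposition}

\begin{proof}
As in Proposition \ref{prop:lower}, we may assume that $\beta_\e\in C^1$. By \eqref{trick} and \eqref{twovalues}, $\int|\nabla\beta_\e|\dd\mu_\e\le C$ and $\int\beta_\e(1-\beta_\e)\dd\mu_\e\to0$. Let $\nu$ be a weak-$*$ limit of $|\nabla\beta_\e|\mu_\e$.

\smallskip\noindent\textbf{Step 1: Blow-up.}
Almost every $x_0\in\Sigma$ has the following properties. The measure $\mu$ has a tangent plane at $x_0$, which we take to be $\{z=0\}$ in coordinates $(y,z)\in\R^2\times\R$. The point $x_0$ is a Lebesgue point of $\theta_\pm$ and $\Pi$, and $\nu(B_r(x_0))=O(r^2)$. The blow-up $u_\infty$ of $2\chi_E-1$ at $x_0$ is $\pm\sign z$ if $x_0\in\partial^*E$, and is a constant $\pm1$ otherwise. Fix such a point, and write $\theta_\pm$ for $\theta_\pm(x_0)$.

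Rescale $x_0+rx\mapsto x$ and $\e\mapsto\e/r$. This multiplies $\mu_\e$ and $\xi_\e\Le^3$ by $r^{-2}$ and $|\nabla\beta_\e|\mu_\e$ by $r^{-1}$, and it leaves $\e^{-1}\int f_\e^2$ unchanged. A diagonal argument gives $u_j$, $\beta_j$ and $\e_j\to0$ such that
\begin{enumerate}[label=(\alph*)]
\item $u_j\to u_\infty$ in $L^1_\loc$ and $\mu_j^\pm\wsto\sigma\theta_\pm\Ha^2\res\{z=0\}$;
\item $|\xi_j|+\e_j|\nabla_yu_j|^2+\beta_j(1-\beta_j)e_j\to0$ in $L^1_\loc$;
\item $f_j^2/\e_j+|\nabla\beta_j|e_j$ is bounded in $L^1_\loc$.
\end{enumerate}
The term $\nabla_yu_j$ in (b) is controlled because $\e\nabla u_\e\otimes\nabla u_\e\Le^3\wsto(\mathrm{Id}-\Pi)\mu$.

\smallskip\noindent\textbf{Step 2: Two estimates.}
Let $Q=(-1,1)^3$ and $0<\delta<\frac12$. We claim that, with $C$ independent of $\delta$,
\begin{equation}\label{twoest}
\int_Q\e_j^3|\nabla^2u_j|^2\le C,\qquad\limsup_j\int_{Q\cap\{|u_j|>1-\delta\}}e_j\le C\delta .
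\end{equation}
We drop the index $j$. For a cut-off function $\zeta$ and a locally Lipschitz $G$,
\[
\int\Big(\e G'(u)|\nabla u|^2+\frac{G(u)W'(u)}\e\Big)\zeta^2
=\int G(u)\big(f\zeta^2-2\e\zeta\nabla u\cdot\nabla\zeta\big).
\]
Take first $G=W'$. Since $W''\ge-4$, Young's inequality gives $\int W'(u)^2\zeta^2/\e\le C$. Hence $\int\e^3|\Delta u|^2\zeta^2\le C$, and the interior $W^{2,2}$ estimate gives the first bound.

Next take $G(t)=t-\sign t$ for $|t|\ge1-\delta$, with $G$ linear in between. Where $|t|>1-\delta$ we have $G'=1$ and $GW'\ge W$. Elsewhere $G'\ge-2\delta$ and $GW'\ge0$. The right-hand side is $O(\sqrt\e)$, since $G(u)$ is bounded in $L^2_\loc$. This gives the second bound.

\smallskip\noindent\textbf{Step 3: Energy on vertical lines.}
Let $\zeta\in C_c^\infty((-1,1);[0,1])$ equal $1$ on $[-\frac12,\frac12]$, and put
\[
g_j^+(y)=\int\zeta(z)\beta_je_j\dd z,\qquad g_j^-(y)=\int\zeta(z)(1-\beta_j)e_j\dd z .
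\]
By (a), $g_j^\pm\Le^2\wsto\sigma\theta_\pm\Le^2$. We claim that $g_j^\pm\to\sigma\theta_\pm$ locally in measure. Integrate in $z$ the horizontal components of
\[
\Div(\zeta\beta_j\mathsf S_j)=\zeta\beta_jf_j\nabla u_j+\mathsf S_j\nabla(\zeta\beta_j).
\]
This gives $\nabla g_j^+=\Div X_j+b_j$, where $X_j=\int\zeta\beta_j\e_j\nabla_yu_j\otimes\nabla_yu_j\dd z$ tends to $0$ in $L^1_\loc$ by (b), and $b_j$ is bounded in $L^1_\loc$ by (c).

The claim is now Allard's strong constancy lemma \cite{All}, whose proof we recall. For a cut-off function $\chi$ on $\R^2$,
\[
\chi g_j^+=\Delta^{-1}\Div\tilde b_j+\Delta^{-1}\Div\Div(\chi X_j),
\]
where $\tilde b_j$ is bounded in $L^1$ and supported in $\supp\chi$. The first term is precompact in $L^1_\loc$. The second tends to $0$ as a distribution, and also in measure by the weak $(1,1)$ Calder\'on--Zygmund estimate. This proves the claim for $g_j^+$, and the same argument applies to $g_j^-$.

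\smallskip\noindent\textbf{Step 4: Counting layers.}
Fix $\delta$. By Fubini's theorem and Fatou's lemma we can choose $y\in(-1,1)^2$ and a subsequence such that the following hold on the segment $\{y\}\times(-1,1)$. First, $g_j^\pm(y)\to\sigma\theta_\pm$. Second, the quantity in (b), $|u_j-u_\infty|$ and $e_j\chi_{\{|z|\ge1/2\}}$ tend to $0$ in $L^1(\mathrm dz)$. Third, $u_j(y,\cdot)\in W^{2,2}$ and
\begin{equation}\label{line}
\int_{-1}^1\Big(\e_j^3|\partial_z^2u_j|^2+|\nabla\beta_j|e_j+\delta^{-1}\chi_{\{|u_j|>1-\delta\}}e_j\Big)\dd z\le C,
\end{equation}
with $C$ independent of $\delta$.

The functions $q_j(s)=u_j(y,\e_js)$ satisfy $\int|q_j''|^2\le C$ and $\int|\frac12q_j'^2-W(q_j)|\to0$. For large $j$ it follows that $q_j'\ne0$ wherever $|q_j|\le1-\delta$. Indeed, near a zero $s_0$ of $q_j'$ we have $|q_j'(s)|\le C|s-s_0|^{1/2}$. If $|q_j(s_0)|\le1-\delta$, then $W(q_j)-\frac12q_j'^2\ge c_\delta>0$ on an interval of length independent of $j$, which is impossible.

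On each half of $\{\frac12\le|z|<1\}$ the variation of $\phi(u_j)$ tends to $0$, so $u_j\to u_\infty$ uniformly there. Consequently $\{z:|u_j(y,z)|<1-\delta\}$ consists of finitely many intervals in $(-\frac12,\frac12)$. On each of them $u_j$ runs monotonically between the values $\pm(1-\delta)$. Their number is odd if and only if $x_0\in\partial^*E$.

By (b), the integral of $e_j$ over each interval is $\sigma_\delta+o(1)$, where $\sigma_\delta=\phi(1-\delta)-\phi(\delta-1)$. In particular the number of intervals is bounded. On each interval $e_j\ge c_\delta/\e_j$, so the oscillation of $\beta_j$ tends to $0$ by \eqref{line}. By (b), $\beta_j$ is then uniformly close to $1$ or to $0$. Along a subsequence, the numbers $N_+$ and $N_-$ of intervals of these two kinds are constant. The last term in \eqref{line} gives
\[
|\sigma\theta_\pm-\sigma_\delta N_\pm|\le C\delta .
\]
Since $\delta$ is arbitrary, $\theta_\pm$ are integers, and $\theta_\pm=N_\pm$ for small $\delta$.
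\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (1) and (2)]
For (1) it remains to prove \eqref{harmonic}. By \ref{V1}, $f_\e\nabla u_\e=\Div\mathsf S_\e\to H\mu$ as distributions. Since $\e|\nabla u_\e|^2=e_\e+\xi_\e$, \eqref{twovalues} with $g=1/a$ gives
\[
\frac{\e|\nabla u_\e|^2}{a(v_\e)}\Le^3\wsto\sigma\Big(\frac{\theta_+}{a_1}+\frac{\theta_-}{a_2}\Big)\Ha^2\res\Sigma .
\]
For $\varphi\in C_c^\infty(\R^3;\R^3)$ we have $a(v_\e)f_\e^2/\e\ge2f_\e\nabla u_\e\cdot\varphi-\e|\nabla u_\e|^2|\varphi|^2/a(v_\e)$. Therefore
\[
\liminf_{\e\to0}J_\e\ge\sigma\int_\Sigma\Big(2\theta H\cdot\varphi-\Big(\frac{\theta_+}{a_1}+\frac{\theta_-}{a_2}\Big)|\varphi|^2\Big)\dd\Ha^2 .
\]
Taking the supremum over $\varphi$ gives \eqref{harmonic}.

The weight in \eqref{harmonic} is at least $\theta a_{\min}$. Under the hypothesis of (2) we thus have $\int\theta|H|^2\dd\Ha^2<32\pi$, and by \ref{V2} the density is less than $2$ everywhere. So $\theta=1$ a.e., and $\Sigma=\partial^*E$ up to null sets by Proposition \ref{prop:parity}. Then
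\[
|D\chi_E|\le|T^+|+|T^-|\le\mu/\sigma=|D\chi_E| .
\]
It follows that $T=\chi_FD\chi_E$ with $\theta_+=\chi_F$. The pair is regular by \ref{V2}, and the right-hand side of \eqref{harmonic} is $J(E,T)$. Theorem \ref{thm1} (2) bounds $M_\e+I_\e$ from below.
\end{proof}

\subsection{Proof of the upper bound}
\begin{proof}[Proof of Theorem \ref{thm2} (3)]
By Lemma \ref{lem:smooth} it suffices to approximate $(E,T)$ by smooth pairs so that $\M(T^\pm)$, $\M(\partial T)$ and $J$ converge. Take $\iota$ and $\iota_k$ from \ref{V4}. The conformal factor $e^\lambda$ of $\iota$ is continuous by Wente's lemma (see \cite{Hel}). The curvature $H_E\circ\iota$ is given a.e.\ by the classical formula in the first and second derivatives of $\iota$ (see \cite{KL}).

By the constancy theorem, $\mathcal S$ can be oriented so that $\iota_\#\llbracket\mathcal S\rrbracket=D\chi_E$. Put $G=\iota^{-1}(F)$. Then $\llbracket G\rrbracket=(\iota^{-1})_\#T$, so $G$ has finite perimeter in $\mathcal S$. Since $\mathrm d\iota\in W^{1,2}$, $\Ha^1$-almost every point is a Lebesgue point of $\mathrm d\iota$. At such a point the Lipschitz map $\iota$ is differentiable, and its differential is conformal with factor $e^\lambda$. As $\iota$ is injective, the area formula gives
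\[
\M(\partial T)=\int_{\partial^*G}e^\lambda\dd\Ha^1 .
\]
Choose smooth sets $G_j\subset\mathcal S$ with $\chi_{G_j}\to\chi_G$ strictly in $BV$. Then $\int_{\partial G_j}e^\lambda\dd\Ha^1\to\M(\partial T)$. The areas and bending energies of the two phases converge by dominated convergence. So we may assume that $G$ is smooth.

Let $E_k$ be the open set bounded by $\iota_k(\mathcal S)$ which agrees with $E$ near infinity, and let $F_k=\iota_k(G)$. Since $\iota_k\to\iota$ uniformly, the winding numbers around each point off $\iota(\mathcal S)$ eventually agree. Hence $\chi_{E_k}\to\chi_E$ in $L^1_\loc$. On the image of each component of $\mathcal S$ we have $D\chi_{E_k}=\pm\iota_{k\#}\llbracket\mathcal S\rrbracket$, and passing to the limit shows that the signs are eventually positive. Thus the smooth pairs $(E_k,F_k)$ converge to $(E,T)$.

The area elements of $\iota_k$ converge boundedly in measure. The mean curvatures converge in $L^2(\mathcal S)$, by the $W^{2,2}$ convergence and the uniform bi-Lipschitz bound. Finally $\mathrm d\iota_k\to\mathrm d\iota$ in $L^1(\partial G)$ by the trace theorem, so $\Ha^1(\partial F_k)\to\int_{\partial G}e^\lambda\dd\Ha^1$.
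\end{proof}

\subsection{The critical ratio of the rigidities}
The following example has three layers. The innermost one is stiff, and it is pulled outwards by two soft ones whose contributions to $D\chi_E$ cancel.

\begin{proposition}\label{prop:example}
Let $a_1>a_2$ and $R>0$. There is a sequence $(u_\e,v_\e)\to(B_R,D\chi_{B_R})$ such that, with an absolute constant $C$,
\[
M_\e\to12\pi\sigma R^2,\qquad\limsup_{\e\to0}I_\e\le CR,\qquad
J_\e\to16\pi\sigma\,\frac{9a_1a_2}{2a_1+a_2}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: The profile.}
On $[-1,1]$ we have $\phi'(t)=\sqrt2(1-t^2)$. Put
\[
\kappa=\frac{2(a_1-a_2)}{2a_1+a_2}\in(0,1),\qquad k_1=\frac{2\kappa}R,\qquad k_3=-\frac\kappa R,
\]
and let $D_1=\e k_1\phi$ and $D_3=\e k_3(\phi-\sigma)$. For bounded $k$ and small $\e$, the function $W'-\e k\phi'=(1-t^2)(-4t-\sqrt2\e k)$ changes sign exactly once in $(-1,1)$, from positive to negative. Hence $W-D_1$ is positive on an interval $(-1,m_1)$ and has a simple zero at $m_1$. Likewise $W-D_3$ is positive on $(m_2,1)$ and has a simple zero at $m_2$. Both $1-m_1$ and $1+m_2$ are of order $\sqrt\e$.

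Let $D_2=W(m_2)+\e k_2(\phi-\phi(m_2))$, with $k_2$ chosen so that $D_2(m_1)=W(m_1)$. Then $k_2\to k_1+k_3=\kappa/R$, and $W-D_2$ is positive on $(m_2,m_1)$ with simple zeros at both ends.

Define $q\in C^{1,1}(\R)$ by three monotone branches, on the $i$-th of which $\frac12q'^2=W(q)-D_i(q)$. The first increases from $q(-\infty)=-1$ to $q(0)=m_1$. The second decreases from $m_1$ to $m_2$. The third increases from $m_2$ to $q(+\infty)=1$. On the $i$-th branch,
\begin{equation}\label{ode}
W'(q)-q''=\e k_i\phi'(q),\qquad|q'|\le\phi'(q).
\end{equation}
Let $s_i$ be the zero of $q$ on this branch. Then $q(s_i+\cdot)\to(-1)^{i+1}\tanh(\sqrt2\,\cdot)$ in $C^1_\loc$.

By \eqref{ode}, $h=1-|q|$ satisfies $h''\ge h$ where $h\le\frac12$. At each end of a branch, either $h'=0$ or $h\to0$. Comparison with $\cosh$ therefore gives
\begin{equation}\label{decay}
h+|q'|\le Ce^{-|s-s_i|}\qquad\text{on the $i$-th branch.}
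\end{equation}
As $h$ is of order $\sqrt\e$ at the turning points, $|s_i|=O(|\log\e|)$. Also $|h'|\le2\sqrt2h$, so by Gronwall's lemma
\begin{equation}\label{turn}
W(q)+\tfrac12q'^2\le CW(m_1)\le C\e/R\qquad\text{for }|s|\le1,
\end{equation}
with $C$ absolute.

\smallskip\noindent\textbf{Step 2: The energies.}
Fix a smooth function $\tilde q$ with $\tilde q=1$ on $(-\infty,-1]$ and $\tilde q=-1$ on $[1,\infty)$. With $r=|x|=R+\e s$, set
\[
u_\e(x)=-q(s),\qquad v_\e(x)=\tilde q(s).
\]
This pair is admissible, and $u_\e\in W^{2,2}_\loc(\R^3)$ because $1/r\in L^2_\loc$. For small $\e$, \eqref{turn} shows that $\Psi(\alpha_\e)=0$ where $|s|\le1$. Thus $T_\e=D(\chi_{B_R}\Psi(\alpha_\e))$, and $(u_\e,v_\e)\to(B_R,D\chi_{B_R})$. By \eqref{decay}, $M_\e\to3\cdot4\pi R^2\sigma$. By \eqref{turn},
\[
I_\e=\frac{4\pi}\e\int_{-1}^1\Big(W(\tilde q)+\frac{\tilde q'^2}2\Big)\Big(W(q)+\frac{q'^2}2\Big)r^2\dd s\le CR .
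\]
Finally, \eqref{ode} gives $-f_\e=k_i\phi'(q)-2q'/r$ on the $i$-th branch. By \eqref{decay} and dominated convergence,
\[
J_\e=4\pi\int_{-R/\e}^\infty a(\tilde q)\big(rk_i\phi'(q)-2q'\big)^2\dd s
\to16\pi\sigma\Big(a_1(1-\kappa)^2+2a_2\Big(1+\frac\kappa2\Big)^2\Big).
\]
Since $1-\kappa=3a_2/(2a_1+a_2)$ and $1+\kappa/2=3a_1/(2a_1+a_2)$, this is the stated value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (4)]
Let $a_{\max}\le4a_{\min}$. In view of (3) and Theorem \ref{thm1}, we need only show that $\liminf J_\e\ge J(E,T)$ for sequences of bounded energy converging to a regular pair. We apply (1). By \ref{V3}, $H=H_E$ a.e.\ on $\partial^*E$. Almost everywhere on $F$ we have $\theta_+\ge1$, and $\theta$ is odd. Therefore
\[
a_1\Big(\frac{\theta_+}{a_1}+\frac{\theta_-}{a_2}\Big)\le\theta_++4\theta_-\le4\theta-3\le\theta^2,
\]
where the last inequality is $(\theta-1)(\theta-3)\ge0$. So the weight in \eqref{harmonic} is at least $a_1$ on $F$. In the same way it is at least $a_2$ on $\partial^*E\setminus F$.

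If $a_1>4a_2$, then $9a_1a_2/(2a_1+a_2)<a_1$. For small $R$, the sequence of Proposition \ref{prop:example} then satisfies
\[
\limsup_{\e\to0}\mathcal E_\e(u_\e,v_\e)<16\pi\sigma a_1<\mathcal E(B_R,D\chi_{B_R}).
\]
If $a_2>4a_1$, use the same construction with $a_1,a_2$ exchanged and $-v_\e$ in place of $v_\e$.
\end{proof}

\appendix
\section{Recovery sequences for smooth pairs}\label{app}

The following construction is that of \cite{BP} and \cite[Appendix A]{LMO}. We include it because we need convergence in $\X$, and convergence of each energy separately.

\begin{lemma}\label{lem:smooth}
Theorem \ref{thm1} (3) holds for smooth pairs. In the setting of Section \ref{sec4}, the sequence can be chosen so that also $J_\e(u_\e,v_\e)\to J(E,T)$.
\end{lemma}

\begin{proof}
Choose smooth nondecreasing $q_\e$ with $q_\e(s)=\pm1$ for $\pm s\ge\e^{-1/2}$ and $\int(\frac12q_\e'^2+W(q_\e))\to\sigma$. For general $W$, solve $q'=(2W(q)+\eta^2)^{1/2}$ from $-1$ to $1$, extend by constants, mollify, and let $\eta\to0$ slowly. For $W(t)=(1-t^2)^2$, instead interpolate smoothly between $\tanh(\sqrt2s)$ and $\sign s$ on $\frac12\le\sqrt\e|s|\le1$. Then $\int q_\e'^2\to\sigma$, and $\int(W'(q_\e)-q_\e'')^2$ is exponentially small in $\e^{-1/2}$.

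Let $d_E$ be the signed distance to $\partial E$, positive in $E$, and let $\pi$ be the nearest point projection onto $\partial E$. Let $d_F$ be the signed geodesic distance to $\partial F$ in $\partial E$, positive in $F$, with the value $\pm\infty$ on components that do not meet $\partial F$. Set
\[
u_\e=q_\e(d_E/\e),\qquad\tilde v_\e=q_\e(d_F/\e),\qquad v_\e=\zeta\cdot(\tilde v_\e\circ\pi),
\]
where $\zeta$ is a cut-off function equal to $1$ near $\partial E$ and supported in a tubular neighbourhood.

All integrands vanish outside $\{|d_E|\le\sqrt\e\}$. There the Jacobian of the normal coordinates is $1+O(\sqrt\e)$, and $|\nabla v_\e|=(1+O(\sqrt\e))|\nabla^{\partial E}\tilde v_\e|\circ\pi$. Up to factors $1+o(1)$, each integral therefore splits into an integral in the normal variable and an integral over $\partial E$. We have $\tilde v_\e\to2\chi_F-1$ a.e., and normal coordinates around $\partial F$ give $\int_{\partial E}e_\e(\tilde v_\e)\dd\Ha^{n-1}\to\sigma\Ha^{n-2}(\partial F)$. This proves \eqref{recovery} and $T_\e\to\chi_FD\chi_E$.

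In the setting of Section \ref{sec4},
\[
f_\e=\e^{-1}\big(W'(q_\e)-q_\e''\big)-q_\e'\,\Delta d_E,\qquad|\Delta d_E|=|H_E|\circ\pi+O(\sqrt\e).
\]
The first term of $f_\e$ is negligible, and the same splitting gives $J_\e\to J(E,T)$.
\end{proof}

\end{document}
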